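\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\spn}{span}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak a}
\numberwithin{equation}{section}

\title{Helly theorems for invariant subspaces of linear operators}
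\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of linear operators on a $d$-dimensional vector space, over any
field, has a nontrivial common invariant subspace as soon as any $2d-1$
of its members have one. We prove this and show that $2d-1$ is optimal,
which solves a problem of Voynov and confirms a conjecture of
Polyanskii. Over a finite-dimensional division algebra the bound
increases by at most the logarithm of the dimension of the algebra. The
same method gives the exact Helly number $d+1$ for simultaneous
triangularization. When the dimension $k$ of the invariant subspace is
prescribed, the Helly number is much larger: we prove that it equals
$k(d-k)/2+O(d)$, uniformly in $k$ and in the field.
\end{abstract}

\section{Introduction}

By the theorem of Helly \cite{Helly1923}, finitely many convex sets in
$\mathbb R^n$ share a point as soon as any $n+1$ of them do. Here we
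prove theorems of the same kind for linear operators, where the object
to be shared is an invariant subspace.

Let $V$ be a vector space of dimension $d\ge2$ over a field $K$. A
\emph{common invariant subspace} of a family of operators on $V$ is a
subspace that each member maps into itself. It is \emph{nontrivial} if
it differs from $0$ and $V$. Voynov asked for the least number
$h_{\mathrm{inv}}(d)$ such that the existence of a nontrivial common
invariant subspace can be tested on subfamilies of at most that size
\cite[Problem~2]{Polyanskii2016}. Polyanskii noted the bound $d^2-d+1$
and conjectured that the true value is $O(d)$
\cite[Conjecture~1]{Polyanskii2016}. Our first theorem gives the value
for every field.

\begin{theorem}[Helly theorem for invariant subspaces]\label{intro-inv}
Let $S$ be a family of operators on $V$. If any $2d-1$ or fewer members
of $S$ have a nontrivial common invariant subspace, then so does $S$.
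No smaller number suffices, whatever the field. Thus
$h_{\mathrm{inv}}(d)=2d-1$.
\end{theorem}

The closest earlier result concerns generators of the matrix algebra.
Blumenthal and First \cite[Theorem~1.1]{BlumenthalFirst2025}, correcting
and building on work of Laffey \cite{Laffey1992}, proved that the
largest irredundant generating sets of $M_d(K)$ have $2d-1$ elements.
For algebraically closed $K$, Burnside's theorem makes their result
equivalent to Theorem~\ref{intro-inv}. Over other fields, a family
without invariant subspaces need not generate $M_d(K)$; a rotation of
the real plane through a right angle is an example. One way to treat
such families is to extend scalars from the center of the algebra they
generate and then use \cite{BlumenthalFirst2025}. We give instead a
direct proof of a more general statement, Theorem~\ref{relative-helly},
in which length over a given algebra replaces dimension. Its key step
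is to find a circuit among certain simple submodules. This argument has
two further consequences.

\begin{corollary}\label{intro-corollary}
Let $d\ge2$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=1pt]
\item Let $\Delta$ be a finite-dimensional division algebra over $K$.
 A family of $\Delta$-linear operators on $\Delta^d$ has a nontrivial
 common invariant $\Delta$-subspace if any $2d-1+\log_2\dim_K\Delta$ or
 fewer of its members have one.
\item A family of operators on $K^d$ is simultaneously triangularizable
 over $K$ if any $d+1$ or fewer of its members are. The number $d+1$ is
 optimal for every field.
\end{enumerate}
\end{corollary}

For comparison, a bound obtained by splitting a central algebra $\Delta$
grows like $d\sqrt{\dim_K\Delta}$. The bound in (a) is attained on the
quaternionic plane (Example~\ref{quaternions}).

In the second part of the paper we prescribe the dimension of the
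subspace. For $1\le k\le d-1$, let $h_k(d)$ be the Helly number for the
existence of a common invariant subspace of dimension exactly $k$.
Polyanskii proved that $h_1(d)=\lfloor3d/2\rfloor$
\cite[Theorem~2]{Polyanskii2016}. In view of this result and
Theorem~\ref{intro-inv}, one might expect a linear bound for every $k$.
That is false, and we determine the growth up to a linear error.

\begin{theorem}[Bounds for a prescribed dimension]\label{intro-k}
For every field and all $1\le k\le d-1$,
\[
 \frac{k(d-k)}2-\frac d2\ \le\ h_k(d)\ \le\ \frac{k(d-k)}2+5d.
\]
\end{theorem}

So $h_k(d)$ is half the dimension of the Grassmannian, up to $O(d)$.
The case $k=1$ shows that a linear error term is needed. We do not
determine that term. The factor $\frac12$ arises because only a
composition factor of dimension at least two can cause a gap among the
dimensions of the invariant subspaces.

\medskip
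\noindent\textit{Related work.}
Polyanskii proved that $2d-1$ suffices when some member of the family
has $d$ distinct eigenvalues in $K$ \cite[Theorem~3]{Polyanskii2016}.
His proof of the eigenvector theorem studies linear relations among
common eigenvectors of subfamilies, and Lemma~\ref{circuit-lemma}
applies that idea to simple submodules. Lemma~\ref{multiplicity-one}
rests on the dichotomy behind Norton's irreducibility test; see
\cite{HoltRees1994}. Triangularization of $2\times2$ matrices in terms
of triples is treated by Florentino \cite{Florentino2009}. Jafari and
Kaveh \cite[\S5.2]{JafariKaveh2026} use Mantel's theorem to bound
irredundant families in distributive lattices, and attain the bound with
a bipartite family of sets. Lemma~\ref{nilpotent-generators} is a linear
version of their count, and Proposition~\ref{lower-bound} modifies their
family by doubling the points on one side. For an analogue of
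Lemma~\ref{nilpotent-generators} for $p$-groups, see Patterson
\cite{Patterson1974}.

\medskip
\noindent\textit{Organization.}
Section~\ref{sec:background} fixes notation and collects standard facts
about modules. Theorem~\ref{intro-inv} and
Corollary~\ref{intro-corollary} are proved in
Section~\ref{sec:invariant}, and Theorem~\ref{intro-k} in
Section~\ref{sec:dimension}.

\section*{AI disclosure}
This paper, including its proofs, was produced by an AI system. It has
not been checked by a human referee.

\section{Background on algebras and modules}\label{sec:background}

All vector spaces and modules are finite-dimensional over $K$, and
$\dim$ means dimension over $K$. By an \emph{algebra} we mean a
subalgebra of $\End_K(V)$ containing the identity, except that nilpotent
algebras have no identity. We write $B\gen T$ for the algebra generated
by an algebra $B$ and a set of operators $T$. A general reference is
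\cite{Lam2001}.

\begin{definition}
Consider a property of families of operators on $V$ that passes to
subfamilies. Its \emph{Helly number} is the least $h$ such that every
family without the property contains a subfamily of at most $h$ members
without it.
\end{definition}

The numbers $h_{\mathrm{inv}}(d)$ and $h_k(d)$ are of this form; the
field is omitted from the notation. Every family contains a finite
subfamily with the same linear span, and hence with the same invariant
subspaces. We therefore assume from now on that all families are finite.

For a $B$-module $X$, let $\ell_B(X)$ be its length, and let $[X:M]$ be
the multiplicity of a simple $B$-module $M$ as a composition factor of
$X$. We say that $X$ \emph{involves} $M$ if $[X:M]>0$. By Schur's lemma,
$\End_B(M)$ is a division algebra. Its dimension is at most $\dim M$,
because $M$ is a nonzero vector space over it. Put
\[
 \lambda_B(M)=\log_2\dim\End_B(M).
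\]
A proper unital $K$-subalgebra of a finite-dimensional division algebra
is again a division algebra, so it has at most half the dimension.

If $B\subseteq C$ and $X$ is a simple $C$-module that involves $M$ as a
$B$-module, then
\begin{equation}\label{end-bound}
 \lambda_C(X)\le\lambda_B(M)+\log_2\ell_B(X).
\end{equation}
Indeed, if $P$ is the projective cover of $M$, then $\Hom_B(P,X)$ is a
nonzero vector space over $\End_C(X)$, and its dimension is
$[X:M]\dim\End_B(M)$.

We use two more standard facts. First, if $M_1,\ldots,M_r$ are pairwise
nonisomorphic simple $B$-modules and $D_i=\End_B(M_i)$, then $B$ maps
onto $\prod_i\End_{D_i}(M_i)$; this is the density theorem. Second,
idempotents lift modulo a nilpotent ideal.

\section{A Helly theorem for common invariant subspaces}
\label{sec:invariant}

The upper bound in Theorem~\ref{intro-inv} is the case $B=K$ of the
following result.

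\begin{theorem}\label{relative-helly}
Let $B$ be an algebra, and let $M$ be any composition factor of the
$B$-module $V$. If $V$ is simple over $B\gen S$, then it is simple over
$B\gen{S'}$ for some $S'\subseteq S$ with
\[
 |S'|\le2\ell_B(V)-1+\lambda_B(M).
\]
\end{theorem}

We need two lemmas. Lemma~\ref{circuit-lemma} bounds the number of
operators needed to merge $M$ into a larger composition factor.
Lemma~\ref{multiplicity-one} finishes the construction once some factor
occurs only once.

\begin{lemma}\label{circuit-lemma}
Let $C=B\gen T$, and let $X$ be a simple $C$-module with
$n=\ell_B(X)\ge2$ that involves the simple $B$-module $M$. Suppose that,
for each $t\in T$, every composition factor of $X$ over
$B\gen{T\setminus\{t\}}$ that involves $M$ is simple over $B$. Then
there is an integer $p$ with $0\le p\le\lambda_B(M)$ such that
\begin{equation}\label{circuit-bounds}
 |T|\le n+1+p,\qquad \lambda_C(X)\le\lambda_B(M)-p+\log_2n.
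\end{equation}
\end{lemma}

\begin{proof}
Put $m=[X:M]$. We first choose $T_0\subseteq T$, with $|T_0|\le n-m$,
such that every nonzero $B\gen{T_0}$-submodule of $X$ involves $M$.
Start with $T_0=\varnothing$. A sum of submodules that do not involve
$M$ does not involve $M$, so there is a largest
$B\gen{T_0}$-submodule $Q$ with this property. We have $Q\ne X$ and
$\ell_B(Q)\le n-m$. If $Q\ne0$, some $t\in T$ fails to preserve $Q$, and
adding $t$ to $T_0$ makes $Q$ strictly smaller. After at most $n-m$
steps, $Q=0$.

For each $t\in T\setminus T_0$, choose a simple
$B\gen{T\setminus\{t\}}$-submodule $U_t$ of $X$. It is invariant under
$T_0$, so it involves $M$. By hypothesis, $U_t\cong M$ as a $B$-module.
If the sum of the $U_t$ is direct, then $|T\setminus T_0|\le m$ and
$|T|\le n$. In that case \eqref{circuit-bounds} holds with $p=0$, by
\eqref{end-bound}.

Otherwise choose a circuit, that is, a minimal set
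$R\subseteq T\setminus T_0$ for which the sum $W=\sum_{t\in R}U_t$ is
not direct. There is a relation $\sum_{t\in R}u_t=0$ with
$0\ne u_t\in U_t$ for all $t\in R$. Since $U_t$ is simple over $B$, it
lies in the sum of the other summands. Hence
\[
 W=\bigoplus_{r\in R\setminus\{t\}}U_r\qquad\text{for every }t\in R.
\]
This expression shows that $W$ is invariant under $t$. It is also
invariant under $B$ and $T\setminus R$, so $W=X$. Consequently
$|R|=n+1$, $m=n$ and $T_0=\varnothing$.

Write $R=\{t_0,\ldots,t_n\}$ and $T\setminus R=\{s_1,\ldots,s_p\}$, so
that $|T|=n+1+p$. The projection of $U_{t_0}$ to each summand of
$X=U_{t_1}\oplus\cdots\oplus U_{t_n}$ is nonzero, and is therefore an
isomorphism of $B$-modules. We may thus identify $X$ with $M^n$ so that
$U_{t_1},\ldots,U_{t_n}$ are the coordinate summands and $U_{t_0}$ is
the diagonal. Each $s_j$ preserves all these subspaces. It therefore
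acts on every coordinate by the same operator $a_j\in\End_K(M)$.

Let $D_j$ be the algebra of those elements of $\End_B(M)$ that commute
with $a_1,\ldots,a_j$. We claim that
\[
 \End_B(M)=D_0\supsetneq D_1\supsetneq\cdots\supsetneq D_p.
\]
The submodule $U_{s_j}$ projects isomorphically onto some coordinate, so
\[
 U_{s_j}=\{(x_1v,\ldots,x_nv):v\in M\},
\]
where $x_1,\ldots,x_n\in D_0$ and one of them is the identity. This
subspace is invariant under $s_i$ exactly when $a_i$ commutes with
$x_1,\ldots,x_n$. It is invariant under $s_i$ for $i\ne j$. It is not
invariant under $s_j$, since $X$ is simple over $C$ and $n\ge2$. So one
of $x_1,\ldots,x_n$ lies in $D_{j-1}\setminus D_j$, as claimed.

It follows that $\dim D_p\le2^{-p}\dim D_0$, and in particular
$p\le\lambda_B(M)$. Over $B\gen{s_1,\ldots,s_p}$, the module $X$ is a
sum of $n$ copies of a simple module with endomorphism algebra $D_p$.
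Applying \eqref{end-bound} to this algebra gives the second inequality
in \eqref{circuit-bounds}.
\end{proof}

\begin{lemma}\label{multiplicity-one}
Suppose that $V$ is simple over $C\gen S$, and that $[V:X]=1$ for some
simple $C$-module $X$. Then $V$ is simple over $C\gen{T'}$ for some
$T'\subseteq S$ with $|T'|\le2\ell_C(V)-2$.
\end{lemma}

\begin{proof}
For $C$-submodules $U,U'$ of $V$,
\[
 [U:X]+[U':X]=[U+U':X]+[U\cap U':X],
\]
and each term is $0$ or $1$. So there is a smallest submodule $P$ that
involves $X$, and a largest submodule $Q$ that does not. We have $P\ne0$
and $Q\ne V$, and every $C$-submodule either contains $P$ or is
contained in $Q$.

Start with $T_1=\varnothing$. As long as the $C\gen{T_1}$-submodule
generated by $P$ is not $V$, add to $T_1$ a member of $S$ that fails to
preserve it. Its length over $C$ increases at each step, so
$|T_1|\le\ell_C(V)-1$. Similarly, start with $T_2=\varnothing$. As long
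as the largest $C\gen{T_2}$-submodule contained in $Q$ is nonzero, add
to $T_2$ a member of $S$ that fails to preserve it. Again
$|T_2|\le\ell_C(V)-1$.

Put $T'=T_1\cup T_2$. A $C\gen{T'}$-submodule containing $P$ equals $V$,
and one contained in $Q$ is zero. Hence $V$ is simple over $C\gen{T'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relative-helly}]
We use induction on $\ell=\ell_B(V)$. If $\ell=1$, take
$S'=\varnothing$. Let $\ell\ge2$, and put $\lambda=\lambda_B(M)$.

Choose a minimal $T\subseteq S$ such that, over $C=B\gen T$, some
composition factor $X$ of $V$ involves $M$ and has $n=\ell_B(X)\ge2$.
Such a set exists, because $S$ has this property with $X=V$. By
minimality, Lemma~\ref{circuit-lemma} applies; let $p$ be the integer it
gives. The lengths over $B$ of the $C$-composition factors of $V$ add up
to $\ell$, so
\[
 \ell_C(V)\le\ell-(n-1)[V:X].
\]

If $[V:X]=1$, take $T'$ from Lemma~\ref{multiplicity-one}. Then
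\[
 |T|+|T'|\le(n+1+p)+2(\ell-n)\le2\ell-1+\lambda,
\]
because $n\ge2$ and $p\le\lambda$.

If $[V:X]\ge2$, apply the induction hypothesis to $C$ and $X$. It gives
$T'\subseteq S$ such that $V$ is simple over $C\gen{T'}$ and
$|T'|\le2\ell_C(V)-1+\lambda_C(X)$. By \eqref{circuit-bounds},
\[
\begin{aligned}
 |T|+|T'|
 &\le(n+1+p)+2\ell-4(n-1)-1+(\lambda-p+\log_2n)\\
 &=2\ell-1+\lambda-(3n-5-\log_2n).
\end{aligned}
\]
The last bracket is nonnegative, since $\log_2n\le n-1\le3n-5$. In both
cases $S'=T\cup T'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-inv}]
For $B=K$ we have $\ell_B(V)=d$ and $\lambda_B(M)=0$, so
Theorem~\ref{relative-helly} gives $h_{\mathrm{inv}}(d)\le2d-1$.

For sharpness we use a family of the same shape as the generating set in
\cite[Proposition~3.1]{BlumenthalFirst2025}. On $K^d$, with standard
basis $e_1,\ldots,e_d$, define $c(x)=x_1e_1$ and
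\[
 a_i(x)=(x_i-x_{i+1})e_i,\qquad b_i(x)=(x_i-x_{i+1})e_{i+1}
 \qquad(1\le i\le d-1).
\]
The subspace $\spn(e_1,\ldots,e_i)$ is invariant under all these
operators except $b_i$. The subspace $\spn(e_{i+1},\ldots,e_d)$ is
invariant under all except $a_i$. The line $L$ spanned by
$(1,\ldots,1)$ is invariant under all except $c$. So every proper
subfamily has a nontrivial common invariant subspace.

Let $U\ne0$ be invariant under all $2d-1$ operators. Then $U\ne L$, so
$U$ contains a vector with $x_i\ne x_{i+1}$ for some $i$, and hence
contains $e_i$. Since $a_{j-1}(e_j)=-e_{j-1}$ and $b_j(e_j)=e_{j+1}$, it
contains every basis vector. Thus $U=K^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro-corollary}]
(a) Let $B$ be the algebra of scalar multiplications by $\Delta$ on
$V=\Delta^d$. Then $\ell_B(V)=d$ and $\lambda_B(M)=\log_2\dim\Delta$.
Apply Theorem~\ref{relative-helly}.

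(b) Let $T$ be a minimal family that is not triangularizable. Some
composition factor $X$ of $V$ over $K\gen T$ has dimension $n\ge2$. For
each $t\in T$, all its composition factors over
$K\gen{T\setminus\{t\}}$ have dimension one. Lemma~\ref{circuit-lemma},
with $B=K$, gives $|T|\le n+1\le d+1$.

For sharpness, let $V=K^{d+1}/K(1,\ldots,1)$, with coordinates indexed
modulo $d+1$, and let $v_0,\ldots,v_d$ be the images of the standard
basis vectors. Put
\[
 s_i(x)=(x_i-x_{i+1})v_i\qquad(0\le i\le d).
\]
A nonzero common invariant subspace contains some $v_i$. It then
contains all of them, because $s_{i-1}(v_i)=-v_{i-1}$. So the family is
not triangularizable. On the other hand, $s_1,\ldots,s_d$ preserve the
complete flag formed by the subspaces $\spn(v_1,\ldots,v_j)$. By cyclic
symmetry, any $d$ of the operators are simultaneously triangularizable.
\end{proof}

The term $\lambda_B(M)$ cannot be dropped from
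Theorem~\ref{relative-helly}.

\begin{example}\label{quaternions}
Let $K=\mathbb R$, $\Delta=\mathbb H$ and $d=2$, so that the bound in
Corollary~\ref{intro-corollary}(a) is $5$. The lines of the right vector
space $\mathbb H^2$ are the points of $S^4=\mathbb H\cup\{\infty\}$.
Left multiplication by $i$ preserves exactly the lines in the $2$-sphere
$\mathbb C\cup\{\infty\}$. The group $\mathrm{GL}_2(\mathbb H)$ acts by
M\"obius transformations and is transitive on round $2$-spheres. So each
such sphere is the set of invariant lines of some operator.

Take a tetrahedron in a three-dimensional real subspace of $\mathbb H$.
Consider its circumscribed sphere and its four face planes, each with
$\infty$ added. Any four of these five spheres share a point, but all
five do not. Thus the bound $5$ is attained.
\end{example}

\section{Helly numbers for subspaces of prescribed dimension}
\label{sec:dimension}

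This section proves Theorem~\ref{intro-k}. For the upper bound, we first
use Theorem~\ref{intro-inv} to generate the algebra modulo its radical
with $O(d)$ operators. We then build up the ideal attached to the
composition factors of dimension at least two, gaining two dimensions
with each operator. The lower bound comes from a family of rank one
operators indexed by the edges of a complete bipartite graph.

Fix a family $S$ and put $A=K\gen S$. Let $J$ be the ideal of elements
of $A$ that act as zero on every composition factor of $V$; it is
nilpotent. For a space of operators $E$ and a subspace $W\subseteq V$,
let $E|_W\subseteq\Hom_K(W,V)$ be the space of restrictions. If $W$ is
$A$-invariant, $\Ann(W)$ denotes its annihilator, an ideal of $A$.

\subsection{Generation modulo the radical}

\begin{lemma}\label{semisimple-part}
There is $S_0\subseteq S$ with $|S_0|\le3d$ such that $B=K\gen{S_0}$
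satisfies $B+J=A$.
\end{lemma}

\begin{proof}
Let $M_1,\ldots,M_r$ represent the isomorphism classes of composition
factors of $V$ over $A$. Put $\delta_i=\dim M_i$ and $D_i=\End_A(M_i)$.
We enlarge $S_0$ step by step, writing $B=K\gen{S_0}$ throughout.

By Theorem~\ref{intro-inv}, at most $2\delta_i-1$ operators make $M_i$
simple over $B$. Then $\End_B(M_i)$ contains $D_i$ and has dimension at
most $\delta_i$. While it differs from $D_i$, adding a suitable operator
makes it smaller. This takes at most $\delta_i-1$ steps.

Now suppose that $\varphi:M_i\to M_j$ is an isomorphism of $B$-modules,
with $i\ne j$. Every other such isomorphism has the form $\varphi x$
with $0\ne x\in D_i$. Some $s\in S$ fails to commute with $\varphi$, and
hence with every $\varphi x$. Adding $s$ increases the number of
isomorphism classes among the $B$-modules $M_1,\ldots,M_r$. After at
most $r-1$ steps they are pairwise nonisomorphic.

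We have used at most $3\sum_i\delta_i\le3d$ operators. By the density
theorem, $A$ and $B$ have the same image $\prod_i\End_{D_i}(M_i)$ in
$\prod_i\End_K(M_i)$. Hence $B+J=A$.
\end{proof}

Fix such an algebra $B$. Consider the idempotent of
$B/(B\cap J)=\prod_i\End_{D_i}(M_i)$ that is the identity on the $M_i$
of dimension at least two and zero on the others. Lift it to an
idempotent $e\in B$. A $K$-algebra homomorphism $\chi:B\to K$ kills
$B\cap J$, and so factors through a simple factor isomorphic to $K$. The
corresponding $M_i$ has dimension one. Thus
\begin{equation}\label{characters}
 \chi(e)=0\qquad\text{for every $K$-algebra homomorphism }\chi:B\to K.
\end{equation}

\subsection{The ideal of the large factors}

Put $I=AeA$. For an algebra $C$ with $B\subseteq C\subseteq A$, put
$I_C=CeC$. The first lemma shows that $I$ determines the dimensions of
the invariant subspaces. The second explains the factor $\frac12$ in
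Theorem~\ref{intro-k}.

\begin{lemma}\label{ideal-suffices}
If a subspace $U\subseteq V$ satisfies $IU\subseteq U$, then $A$ has an
invariant subspace of dimension $\dim U$.
\end{lemma}

\begin{proof}
The subspaces $U^-=IU$ and $U^+=\{v\in V:Iv\subseteq U\}$ are
$A$-invariant, and $U^-\subseteq U\subseteq U^+$. Also
$eU^+=e(eU^+)\subseteq eU\subseteq U^-$. So $e$ acts as zero on
$U^+/U^-$, and all composition factors of this $A$-module have dimension
one. Hence $A$ has invariant subspaces of every dimension from
$\dim U^-$ to $\dim U^+$.
\end{proof}

\begin{lemma}\label{gain-two}
Let $B\subseteq C\subseteq A$, and let $\fa$ be an ideal of $A$ with
$I\nsubseteq I_C+\fa$. Then there is $s\in S$ such that
\[
 \dim(I_{C\gen s}+\fa)\ge\dim(I_C+\fa)+2.
\]
\end{lemma}

\begin{proof}
Suppose that $sCe\subseteq Ce+\fa$ and $eCs\subseteq eC+\fa$ for every
$s\in S$. Then $Ce+\fa$ is a left ideal of $A$ and $eC+\fa$ is a right
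ideal, and both contain $e$. This gives
$I=(Ae)(eA)\subseteq I_C+\fa$, a contradiction.

By left--right symmetry, we may therefore assume that
$sce\notin Ce+\fa$ for some $s\in S$ and $c\in C$. Since
$(I_C+\fa)e\subseteq Ce+\fa$, the element $sce$ does not lie in
$I_C+\fa$. Its class $z$ in the $B$-bimodule
\[
 Z=(I_{C\gen s}+\fa)/(I_C+\fa)
\]
is thus nonzero, and $ze=z$. If $Z$ had dimension one, $B$ would act on
it from the right through a homomorphism $\chi$ with $\chi(e)=1$. This
is excluded by \eqref{characters}.
\end{proof}

\subsection{Generators of nilpotent algebras}

\begin{lemma}\label{nilpotent-generators}
If $N$ is a nilpotent algebra of operators on a space of dimension $n$,
then $\dim N/N^2\le n^2/4$.
\end{lemma}

\begin{proof}
Choose a basis in which $N$ is strictly upper triangular. The
\emph{leading position} of a nonzero matrix is the pair $(i,j)$, where
$j$ is its first nonzero column and $i$ is the last nonzero row in that
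column. By Gaussian elimination, the number of leading positions that
occur in a space of matrices equals its dimension. So exactly
$\dim N/N^2$ leading positions occur in $N$ but not in $N^2$. Regard
them as the edges of a graph on $\{1,\ldots,n\}$.

Suppose that $x$ has leading position $(i,j)$ and $y$ has leading
position $(j,l)$. The columns of $xy$ before column $l$ vanish, and
column $l$ is $y_{jl}$ times column $j$ of $x$. Thus $xy$ has leading
position $(i,l)$. It follows that the graph has no triangle. By Mantel's
theorem \cite[Chapter~7]{Diestel2017}, it has at most $n^2/4$ edges.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper-bound}
If $S$ has no common invariant subspace of dimension $k$, then the same
is true of some subfamily with at most $k(d-k)/2+5d$ members.
\end{proposition}

\begin{proof}
Passing to the dual space replaces $k$ by $d-k$, so we may assume that
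$2k\le d$. Choose consecutive terms $V_1\subsetneq V_2$ of a composition
series of $V$ over $A$ with
\[
 \dim V_1<2k\le\dim V_2.
\]
Starting with $C=B$, we adjoin members of $S$ to $C$ in three stages.

\smallskip
\noindent\emph{Stage 1: at most $k^2/2$ operators give
$I_C|_{V_1}=I|_{V_1}$.}
Put $N=I\cap J$ and $\fa=N^2+\Ann(V_1)$, and denote restriction to $V_1$
by a bar. Since $A=B+J$, we have $I=I_B+N$.
Lemma~\ref{nilpotent-generators} then gives
\[
 \dim(I+\fa)-\dim(I_B+\fa)\le\dim\bigl(\bar N/\bar N^2\bigr)\le k^2.
\]
After at most $k^2/2$ applications of Lemma~\ref{gain-two}, we have
$\bar I=\bar I_C+\bar N^2$. Intersecting with $\bar N$ gives
$\bar N=(\bar N\cap\bar I_C)+\bar N^2$. A nilpotent algebra is generated
by any subspace that spans it modulo its square. Hence
$\bar N\subseteq\bar I_C$, and so $\bar I=\bar I_C$.

\smallskip
\noindent\emph{Stage 2: at most $d$ more operators give
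$I_C|_{V_2}=I|_{V_2}$.}
Apply Lemma~\ref{gain-two} with $\fa=\Ann(V_2)$ for as long as possible.
Each step enlarges $I_C|_{V_2}$ and leaves $I_C|_{V_1}$ unchanged. It
therefore enlarges the kernel of the restriction map
$I_C|_{V_2}\to I_C|_{V_1}$. This kernel is a right $B$-submodule of
$\Hom_K(V_2/V_1,V_2)$. Since $V_2/V_1$ is simple over $B$, the latter
module has length $\dim V_2\le d$. So there are at most $d$ steps.

\smallskip
\noindent\emph{Stage 3: at most $k(d-2k)/2+d$ more operators leave no
invariant subspace of dimension $k$.}
Let $W_C$ be the sum of $V_2$ and all $C$-invariant subspaces of
dimension $k$. It is $C$-invariant, and it can only shrink as $C$ grows.
For every subspace $W$ with $V_2\subseteq W\subseteq W_C$,
\begin{equation}\label{column-bound}
 \dim I_C|_{W_C}-\dim I_C|_W\le k(\dim W_C-\dim W).
\end{equation}
Indeed, $W_C/W$ has a basis represented by vectors $u_j$, each lying in
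a $C$-invariant subspace of dimension $k$. An element of $I_C|_{W_C}$
that vanishes on $W$ is determined by its values on the $u_j$, and
$\dim I_Cu_j\le k$.

Define
\[
 \Phi(C)=k\dim W_C-\dim I_C|_{W_C}.
\]
If $C\subseteq C'$, then \eqref{column-bound} with $W=W_{C'}$ and the
inclusion $I_C\subseteq I_{C'}$ give $\Phi(C')\le\Phi(C)$. By Stage~2
and \eqref{column-bound} with $W=V_2$,
\[
 k\dim V_2\ \le\ \Phi(C)+\dim I|_{V_2}\ \le\ kd.
\]
So $\Phi$ can decrease by at most $k(d-2k)$ in total.

Suppose that $C$ still has an invariant subspace $U$ of dimension $k$.
If $W_C$ is not $A$-invariant, adjoin a member of $S$ that fails to
preserve it. Then $W_C$ shrinks.

If $W_C$ is $A$-invariant, note that $U\subseteq W_C$ and
$I_CU\subseteq U$, whereas $IU\nsubseteq U$ by
Lemma~\ref{ideal-suffices}. Hence $I\nsubseteq I_C+\Ann(W_C)$. Adjoin
the operator given by Lemma~\ref{gain-two} for $\fa=\Ann(W_C)$. Then
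either $W_C$ shrinks or $\Phi$ decreases by at least two.

There are at most $d$ steps in which $W_C$ shrinks, and at most
$k(d-2k)/2$ others. This completes Stage~3. Counting $S_0$, we have used
at most
\[
 3d+\frac{k^2}2+d+\frac{k(d-2k)}2+d=\frac{k(d-k)}2+5d
\]
operators.
\end{proof}

\subsection{The bipartite lower bound}

Put $p=k-1$ and $q=\lfloor(d-k+1)/2\rfloor$, and decompose $V$ into
blocks
\[
 V=L_1\oplus\cdots\oplus L_p\oplus H_1\oplus\cdots\oplus H_q\oplus Z,
\]
where $\dim L_i=1$, $\dim H_j=2$ and $\dim Z\le1$. We extend a map
defined on one block by zero on the others. For $1\le i\le p$ and
$1\le j\le q$, choose a nonzero map $a_{ij}:H_j\to L_i$. Let $S$ consist
of the $a_{ij}$, a basis of the endomorphism algebra of each block, and
a basis of $\Hom_K(Z,V)$.

\begin{proposition}\label{lower-bound}
The family $S$ has no common invariant subspace of dimension $k$, but
every subfamily that omits some $a_{ij}$ has one.
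\end{proposition}

\begin{proof}
A common invariant subspace $U$ of $S$ is a sum of blocks. If it
contains a nonzero $Z$, then $U=V$. If it contains some $H_j$, then it
contains every $L_i$, so $\dim U\ge p+2=k+1$. In the remaining case,
$\dim U\le p=k-1$.

For the second assertion, the subspace
\[
 U_{ij}=H_j\oplus\bigoplus_{i'\ne i}L_{i'}
\]
has dimension $k$ and is invariant under every member of $S$ except
$a_{ij}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{intro-k}]
The upper bound is Proposition~\ref{upper-bound}. By
Proposition~\ref{lower-bound}, a subfamily of $S$ with no common
invariant subspace of dimension $k$ contains all $pq$ operators
$a_{ij}$. Therefore
\[
 h_k(d)\ge pq\ge\frac{(k-1)(d-k)}2\ge\frac{k(d-k)}2-\frac d2.
 \qedhere
\]
\end{proof}

\end{document}
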